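# Uniform mixing and the rate of ergodicity of quantized cat maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for almost every value of Planck's constant the quantized cat map is mixing from every initial state, uniformly in the state. Over $M$ time steps, the squared deviations of a smooth observable from its ensemble average add up to at most a power of $\log M$. Consequently, time averages converge in operator norm at the rate $M^{-1/2}$, up to a power of $\log M$, and a corresponding estimate holds with arbitrary weights. The exponent $1/2$ is optimal, and the bound on the squared deviations cannot be lowered below the order $\log M/\log\log M$.

## I. Introduction

**I.A.** The strength of a quantum ergodic theorem depends on the initial states that it covers. Let $\mathfrak A_\hbar$ be the algebra of the quantized torus, $\tau$ its canonical trace, and $\alpha(A)=FAF^{-1}$ the quantized cat map [BNS], [KL]. Klimek, Leśniewski, Maitra and Rubin [KLMR] proved that $\tau(\alpha^n(A)B)\to\tau(A)\tau(B)$, and that the time averages
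$$\langle A\rangle_M=\frac1M\sum_{0\le n<M}\alpha^n(A)$$
tend to $\tau(A)I$ weakly on Bargmann space. In both statements the evolved observable is tested against one fixed functional of a special kind.

A result covering all states is due to Narnhofer and Thirring [NT]. For almost every $\hbar$ they showed that the dynamics is "asymptotically highly anticommutative". This makes $\tau$ the only invariant state, so that time averages converge in norm. To our knowledge no rate has been established. Later work on this system includes fluctuations of moments in the trace [ABDF] and the K-property [N]. Equidistribution of eigenfunctions for $2\pi\hbar=1/N\to0$, studied in [KR], [B], [FND], concerns a different regime.

Rates are available for systems built from free variables. For the shift on the free group algebra, Haagerup's inequality [H] gives the rate $M^{-1/2}$ in norm [AD]; see also [DF]. That argument is not available for $\mathfrak A_\hbar$, whose generators commute up to a phase.

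**I.B.** We show that an inequality of Haagerup's type nevertheless holds along the orbits of the cat map, with a logarithmic loss. For almost every $\hbar$, and for every Toeplitz observable $A$, our results take the form
$$\sup_{\omega\ \rm state}\ \sum_{0\le n<M}|\omega(\alpha^n(A))-\tau(A)|^2\le C(\log M)^{2\kappa},\tag{I.1}$$
$$\|\langle A\rangle_M-\tau(A)I\|\le C\,M^{-1/2}(\log M)^{\kappa},\tag{I.2}$$
where $\kappa$ is an absolute constant. Thus, whatever the initial state, the observable is within $\varepsilon$ of equilibrium at all but $C\varepsilon^{-2}(\log M)^{2\kappa}$ of the first $M$ times.

For Pauli operators, sums such as (I.1) are studied under the name of commutation index [KGKB]. The standard bound for them is the Lovász number of the commutation graph [HO], [GHG], [XSW]. For a random graph this number has order $\sqrt M$, and a bound of that size would give only the rate $M^{-1/4}$. Spectra of sums of independent random Pauli operators are treated in [CDBBT], [DKS]. Here all the commutation phases are determined by the single number $\hbar$, and they depend only on time differences.

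Our proof is an induction on scales. We divide a set of times into blocks and show that no vector can give exceptionally large values to the sums over two different blocks. The remaining parts of these sums are controlled by smaller sets of times with less additive structure.

**I.C.** Section II describes the model and states the key estimate, Theorem II.2. Section III derives (I.1), (I.2) and the lower bounds. Section IV reduces the key estimate to a finite dimensional model. Section V proves the statement about two blocks, and Section VI carries out the induction.

## II. Quantized toral automorphisms

**II.A.** Put $\theta=2\pi\hbar$. We recall the following from [KLMR, Section II]. The algebra $\mathfrak A_\hbar$ is generated by unitaries with $UV=e^{2\pi i\theta}VU$. For $v\in\mathbb Z^2$ set $W(v)=e^{-\pi i\theta v_1v_2}U^{v_1}V^{v_2}$. Then
$$W(v)W(w)=e^{\pi i\theta\sigma(v,w)}W(v+w),\qquad \sigma(v,w)=v_1w_2-v_2w_1,$$
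and $\tau(W(v))=\delta_{v0}$. Let $\gamma\in SL(2,\mathbb Z)$ satisfy $|{\rm tr}\,\gamma|>2$, and let $\Gamma$ be its transpose. The quantized cat map acts by
$$\alpha(W(v))=W(\Gamma v).$$

For $f\in C(\mathbb T^2)$, the Toeplitz operator $T_\hbar(f)$ has an expansion $\sum_vA_vW(v)$ with
$$|A_v|\le e^{-\pi^2\hbar|v|^2}\|f\|_\infty,\tag{II.1}$$
and $\tau(T_\hbar(f))$ is the integral of $f$.

**II.B.** Call $b:\mathbb Z\to\mathbb Z$ *lacunary* if it is odd, $b(1)\ne0$, and $|b(d+1)|\ge2|b(d)|$ for $d\geq1$. We consider sequences of unitaries with
$$u_nu_m=e^{2\pi i\theta b(n-m)}u_mu_n,\qquad n,m\in\mathbb Z.\tag{II.2}$$

For $v\ne0$, the sequence $u_n=W(\Gamma^nv)$ satisfies (II.2) with $b(d)=\sigma(\Gamma^dv,v)$. This $b$ is lacunary. Indeed, $b(1)\neq0$ because $\Gamma$ has no rational eigenvector, and
$$b(d)=b(1)\frac{\mu^d-\mu^{-d}}{\mu-\mu^{-1}},$$
where $\mu$ is the expanding eigenvalue, $|\mu|>2$.

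Given $M\ge 2$, fix a prime $q\in[8M,16M]$ and put $D=\lceil\log_2(2qM)\rceil$. With $\{\cdot\}$ denoting the fractional part, define
$$\xi_d(\theta)=\lfloor q\{\theta b(Dd)\}\rfloor\in\{0,\dots,q-1\},\qquad1\le d<M.$$
The next lemma is a form of the classical near independence of lacunary sequences.

**Lemma II.1.** *Let $b$ be lacunary and let $\theta$ be uniform in $[0,1)$. The probability of any event determined by $\xi_1,\dots,\xi_{M-1}$ is at most $e$ times its probability for independent uniform variables.*

*Proof.* Write $b_d=|b(Dd)|$, so that $b_d/b_{d-1}\ge2qM$. Prescribing $\xi_d$ confines $\theta$ to intervals of length $1/(qb_d)$ with spacing $1/b_d$. There are $b_1$ intervals for $d=1$. Each interval of level $d-1$ meets at most $b_d/(qb_{d-1})+2$ intervals of level $d$. Hence a prescribed sequence of values has probability at most
$$\frac{b_1}{qb_{M-1}}\prod_{d=2}^{M-1}\Big(\frac{b_d}{qb_{d-1}}+2\Big)\le q^{1-M}\Big(1+\frac1M\Big)^M\le e\,q^{1-M}.\qquad\square$$

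**II.C.** For a finite family of unitaries in a $C^*$-algebra, put
$$\beta=\sup_\omega\sum_n|\omega(u_n)|^2,$$
where $\omega$ runs over all states. Since $\|B\|\le2\sup_\omega|\omega(B)|$ for every $B$, we have
$$\Big\|\sum_nc_nu_n\Big\|\le2\beta^{1/2}\Big(\sum_n|c_n|^2\Big)^{1/2}.\tag{II.3}$$

**Theorem II.2.** *There are absolute constants $\kappa$ and $M_0$ with the following property. Let $b$ be lacunary and $M\ge M_0$. For all $\theta\in[0,1)$ outside a set of measure at most $3M^{-4}$, every sequence of unitaries satisfying (II.2) has*
$$\beta(u_0,\dots,u_{M-1})\le(\log M)^{2\kappa}.$$

The proof occupies Sections IV–VI.

## III. Ergodic properties of the quantized cat map

**III.A.** For $A=\sum_vA_vW(v)$ define
$$[A]=\sum_{v\ne0}|A_v|\,\big(\log(2+|v|)\big)^\kappa.$$
The observables with $[A]<\infty$ are dense. By (II.1) they include every $T_\hbar(f)$, with $[T_\hbar(f)]\le C_\hbar\|f\|_\infty$.

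**Theorem III.1.** (Uniform mixing) *For almost every $\hbar>0$ there is $C=C(\hbar,\gamma)$ such that, for all $A$ with $[A]<\infty$, all $M\ge2$ and all $c_n\in\mathbb C$,*
$$\Big\|\sum_{0\le n<M}c_n\big(\alpha^n(A)-\tau(A)I\big)\Big\|\le C[A](\log M)^\kappa\Big(\sum_n|c_n|^2\Big)^{1/2}.\tag{III.1}$$
*Equivalently, every linear functional $\phi$ on $\mathfrak A_\hbar$ of norm at most one satisfies*
$$\sum_{0\le n<M}\big|\phi\big(\alpha^n(A)-\tau(A)I\big)\big|^2\le C^2[A]^2(\log M)^{2\kappa}.\tag{III.2}$$

*Proof.* The relations (II.2) depend only on $\theta$ modulo 1. Apply Theorem II.2 with $M=2^j$ to each of the at most $9\cdot4^j$ vectors $v$ with $0<|v|\le2^j$. The exceptional measures are summable in $j$. By the Borel–Cantelli lemma, for almost every $\theta$ there is $j_0$ such that
$$\beta\big(W(\Gamma^nv):0\le n<2^j\big)\le j^{2\kappa}\qquad\text{for } j\ge j_0,\ 0<|v|\le2^j.$$

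Given $M$ and $v$, take the least $j\ge j_0$ with $2^j\ge\max(M,|v|)$. Then $j\le C'\log M\log(2+|v|)$, with $C'$ depending only on $j_0$. So (II.3) gives (III.1) for $A=W(v)$, and summation over $v$ gives it in general. The two forms are equivalent by duality in $\ell^2$. $\square$

**Remark.** Some values of $\hbar$ must be excluded. Suppose $\theta$ is rational, and let $T$ be the order of $\Gamma$ modulo its denominator. The unitaries $W(\Gamma^{Tn}v)$ commute, so there is a state giving each of them an expectation of modulus one. The left side of (III.2) is then at least $M/T$ for $A=W(v)$, $v\neq0$.

**III.B.** We pass to time averages. Put
$$s(A)^2=\sum_O\Big|\sum_{v\in O}A_v\Big|^2,$$
where $O$ runs over the orbits of $\Gamma$ in $\mathbb Z^2\setminus\{0\}$. For example, $s(W(v))=1$ for $v\ne0$.

**Theorem III.2.** (Rate of ergodicity) *For $\hbar$ as in Theorem III.1 and $[A]<\infty$,*
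$$\frac{s(A)-o(1)}{\sqrt M}\le\|\langle A\rangle_M-\tau(A)I\|\le C[A]\frac{(\log M)^\kappa}{\sqrt M}.$$

*Proof.* The upper bound is (III.1) with $c_n=1/M$. For the lower bound put $B=\langle A\rangle_M-\tau(A)I$. Then
$$M\|B\|^2\ge M\tau(B^*B)=\sum_{|n|<M}\Big(1-\frac{|n|}M\Big)\sum_{v\ne0}\overline{A_{\Gamma^nv}}\,A_v.$$
No nonzero vector is periodic under $\Gamma$, so the double series over all $n$ and $v$ converges absolutely. Hence the right side tends to $s(A)^2$. $\square$

A single set of full measure serves for all weights. In particular it serves for all subsequences that are not too sparse.

**Corollary III.3.** *Let $\hbar$ be as in Theorem III.1, and let $0<n_1<n_2<\dots$ be integers with $\log n_k=o(k^{1/(2\kappa)})$, for example the primes or the squares. For every $A\in\mathfrak A_\hbar$,*
$$\lim_{k\to\infty}\Big\|\frac1k\sum_{j\le k}\alpha^{n_j}(A)-\tau(A)I\Big\|=0.$$

*Proof.* If $[A]<\infty$, the norm is at most $C[A](\log(n_k+1))^\kappa/\sqrt k$ by (III.1). The general case follows by density, since the averages are contractions. $\square$

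**III.C.** The right side of (III.2) cannot be made bounded.

**Theorem III.4.** *For almost every $\hbar$, every $v\ne0$ and all sufficiently large $M$, there is a state $\omega$ with*
$$\sum_{0\le n<M}|\omega(\alpha^n(W(v)))|^2\ge c\,\frac{\log M}{\log\log M},$$
*where $c>0$ is absolute.*

*Proof. Step 1.* Put $\ell=\lfloor\log M/(10\log\log M)\rfloor$ and $x=\lfloor\sqrt M\rfloor$. For integers $d\in(x,x+x/\ell]$ the sets $\{d,2d,\dots,\ell d\}$ are disjoint, and $D\ell d<M$. Call $d$ good if $\xi_{jd}+1\le q/(10\ell^2)$ for $1\le j\le\ell$.

For independent uniform variables, each $d$ is good with probability at least $(20\ell^2)^{-\ell}\ge M^{-1/5}$, and there are at least $M^{2/5}$ independent trials. By Lemma II.1, no good $d$ exists only on a set of $\theta$ of measure at most $e\exp(-M^{1/5})$. So for almost every $\theta$ a good $d$ exists for all large $M$.

*Step 2.* For a good $d$, put $w_j=W(\Gamma^{Djd}v)$ and $H=\sum_{j=1}^{\ell}w_j$. Any two $w_j$ commute up to a phase whose argument is at most $2\pi/(10\ell^2)$ in absolute value.

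Since $|\mu|^{Dd}>\ell+1$, a relation $\sum_jn_j\Gamma^{Djd}v=0$ with integers $|n_j|\le\ell$ is trivial, as one sees by projecting onto the unstable direction. Thus the only words in $H^\ell$ proportional to $w_1\cdots w_\ell$ are its $\ell!$ permutations. Their phases relative to $w_1\cdots w_\ell$ have argument at most $\pi/10$ in absolute value. Hence
$$\|H\|^\ell\ge|\tau((w_1\cdots w_\ell)^*H^\ell)|\ge\ell!/2,$$
and so $\|H\|\ge\ell/(2e)$. By (II.3), $\beta(w_1,\dots,w_\ell)\ge\ell/(16e^2)$. $\square$

**Remark.** Our $\kappa$ is large and we have not optimized it. We do not know whether the logarithm in Theorem III.2 can be removed, and the proof exhibits no particular admissible $\hbar$.

## IV. A finite model with independent phases

**IV.A.** Let $[M]=\{0,\dots,M-1\}$, and let $q$ be as in Section II.B. Take $a(1),\dots,a(M-1)\in\mathbb F_q$, and set $a(0)=0$, $a(-d)=-a(d)$. Let $\mathfrak B$ be the twisted group algebra of $\mathbb F_q^{[M]}$. It is the universal $C^*$-algebra generated by unitaries $u_n$, $n\in[M]$, with
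$$u_n^q=I,\qquad u_nu_m=\zeta^{a(n-m)}u_mu_n,\qquad\zeta=e^{2\pi i/q}.$$
The ordered monomials $u^y=\prod_nu_n^{y(n)}$ form a basis. From now on $\tau$ is the trace on $\mathfrak B$ with $\tau(u^y)=\delta_{y0}$, and $\|B\|_p=\tau(|B|^p)^{1/p}$. We write $\beta_a$ for $\beta(u_0,\dots,u_{M-1})$ in $\mathfrak B$.

For $X\subset[M]$, let $\mathfrak B_X$ be the subalgebra generated by the $u_s$, $s\in X$. It depends only on the values of $a$ on $X-X$. On it, $\tau$ is the normalized trace of the regular representation, so
$$\|Z\|\le q^{|X|}\tau(Z)\qquad\text{for }0\le Z\in\mathfrak B_X.\tag{IV.1}$$
Each $\chi\in\mathbb F_q^X$ defines an automorphism $\Theta_\chi$ of $\mathfrak B_X$ by $\Theta_\chi(u_s)=\zeta^{\chi(s)}u_s$. Evaluation on monomials shows that
$$q^{-|X|}\sum_\chi\Theta_\chi(B)=\tau(B)I.\tag{IV.2}$$

**Theorem IV.1.** *Let $a(1),\dots,a(M-1)$ be independent and uniform in $\mathbb F_q$. There is an absolute constant $\kappa_0$ such that, for large $M$, we have $\beta_a\le(\log M)^{\kappa_0}$ with probability at least $1-M^{-4}$.*

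**IV.B.** We first show that this implies Theorem II.2. The phases are corrected by means of Weyl operators, in the spirit of the continuity results of [Be] and [HR].

*Proof of Theorem II.2.* Put $a(d)=\xi_d(\theta)$. By Lemma II.1 and Theorem IV.1, $\beta_a\le(\log M)^{\kappa_0}$ outside a set of $\theta$ of measure $eM^{-4}$.

Let $\epsilon(d)=\xi_d/q-\{\theta b(Dd)\}$ for $1\le d<M$, and extend $\epsilon$ to an odd function. Then $|\epsilon(d)|\le1/q$. The Hermitian matrix $\delta_{nm}+i\pi\epsilon(n-m)$ is diagonally dominant, so it is the Gram matrix of unit vectors $f_n\in\mathbb C^M$. The Weyl operators $z_n$ of these vectors on Fock space satisfy
$$z_nz_m=e^{2i\,{\rm Im}(f_n,f_m)}z_mz_n=e^{2\pi i\epsilon(n-m)}z_mz_n,$$
and each has vacuum expectation $e^{-1/2}$.

Let $(u_n)$ satisfy (II.2), and fix $0\le n_0<D$. The unitaries $\tilde u_n=u_{Dn+n_0}\otimes z_n$, $n\in[M]$, have commutation phases $\zeta^{a(n-m)}$. Taking products of states with the vacuum gives
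$$\beta(u_{Dn+n_0}:n\in[M])\le e\,\beta(\tilde u_n:n\in[M]).$$
By convexity, the supremum on the right is attained at a pure state of the algebra generated by the $\tilde u_n$. In the corresponding irreducible representation the central elements $\tilde u_n^{\,q}$ are scalars. After multiplication by phases, the $\tilde u_n$ therefore define a representation of $\mathfrak B$, and the right side is at most $e\beta_a$.

Summing over $n_0$ gives $\beta(u_0,\dots,u_{M-1})\le eD\beta_a$. Since $D=O(\log M)$, the theorem follows. $\square$

## V. The structure of the finite model

**V.A.** In the rest of the paper $M$ exceeds a sufficiently large absolute constant. Define
$$L_0=\lceil(\log M)^2\rceil,\qquad L_{\nu+1}=\lfloor L_\nu^{19/18}\rfloor,\qquad\Lambda_\nu=L_\nu^9.$$
Then $L_\nu\ge12\log q$, $\ L_{\nu+1}\ge L_\nu^{20/19}$, and $\Lambda_{\nu+1}/\Lambda_\nu\le\sqrt{L_\nu}$.

We need three combinatorial notions.

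- A *grid of order $\Lambda$* is a sumset $N+T$, where $N,T$ are sets of integers in $[-M,M]$ with $|N|=|T|=\Lambda^2$ and $|N+T|=\Lambda^4$.
- A *$\Lambda$-cluster* is a set of $\Lambda^3$ integers contained in such a grid.
- A set $X\subset[M]$ is *$\nu$-sparse* if it contains no $\Lambda_j$-cluster for any $j\le\nu$. Its subsets are then $\nu$-sparse too.

For $\Lambda\ge\Lambda_0$, the number of grids of order $\Lambda$ is at most $(3M)^{2\Lambda^2}\le e^{\Lambda^3}$.

**Lemma V.1.** (i) *The set $[M]$ can be partitioned into at most $10\Lambda_0$ sets that are $0$-sparse.*

(ii) *A $\nu$-sparse set $X$ contains at most $(e^2\sqrt{L_\nu})^{\Lambda_{\nu+1}^3}$ distinct $\Lambda_{\nu+1}$-clusters.*

*Proof.* (i) Put $\Lambda=\Lambda_0$ and color $[M]$ at random with $10\Lambda$ colors. A grid contains at most $(e\Lambda)^{\Lambda^3}$ clusters. So the expected number of monochromatic clusters is at most $10\Lambda(e^2/10)^{\Lambda^3}<1$.

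(ii) Put $\Lambda=\Lambda_\nu$ and $\Lambda'=\Lambda_{\nu+1}$. The set $X$ has density less than $1/\Lambda$ in every grid of order $\Lambda$. By averaging over subgrids, it has at most $\Lambda'^4/\Lambda$ points in a grid of order $\Lambda'$. These points form at most $(e\Lambda'/\Lambda)^{\Lambda'^3}$ clusters. Multiply by the number of grids. $\square$

**V.B.** Fix $\nu$ and an integer $m$ with $L_\nu^{63}\le m\le M$. Write $L=L_\nu$, $\Lambda=L^9$, and
$$k=\lfloor m/L\rfloor,\qquad k'=\lfloor m/L^2\rfloor,\qquad p=L^3,\qquad r=\Lambda^2.$$

Call $X,Y\subset[M]$ *separated* if $X-X$, $Y-X$ and $X-Y$ are pairwise disjoint. In that case the $a(d)$, $d\in Y-X$, are independent and uniform, and they are independent of the values of $a$ on $X-X$.

For $y\in\mathbb F_q^Y$ and $B\in\mathfrak B_X$ we have
$$u^yB(u^y)^*=\Theta_{\chi_y}(B),\qquad\chi_y(s)=\sum_{n\in Y}y(n)\,a(n-s).\tag{V.1}$$
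Regard each $\chi_y(s)$ as a linear form over $\mathbb F_q$ in the variables $a(d)$, $d\in Y-X$. Let $E_y$ be the span of these forms for $s\in X$. Given a space $\mathcal V$ of linear forms, call $y$ *degenerate for $\mathcal V$* if
$$\dim(\mathcal V+E_y)-\dim\mathcal V<|X|-m/L^2.$$
The following lemma plays the role of the count of linearly dependent words in the list decoding argument of [ZP].

**Lemma V.2.** *Let $X,Y$ be separated, with $X$ $\nu$-sparse and $|X|\le m$. If $\dim\mathcal V\le pm$, then fewer than $q^r$ vectors are degenerate for $\mathcal V$.*

*Proof.* Suppose there are at least $q^r$ of them.

*Step 1.* Let $n_1$ be the largest coordinate at which the degenerate vectors do not all agree. Keep a largest class of vectors with a common value at $n_1$, and let $y_1$ be a vector outside that class. The class has at least $q^{r-1}$ elements, so we can repeat the procedure inside it. After $r$ rounds, choose $y_*$ in the last class. We obtain degenerate vectors $y_*,y_1,\dots,y_r$ such that the numbers
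$$n_j=\max{\rm supp}(y_j-y_*)$$
are distinct. Put $N=\{n_1,\dots,n_r\}$.

*Step 2.* Call an integer $t\in[-M,M]$ rich if $|(t+N)\cap X|\ge\Lambda$. There are fewer than $r^3$ rich integers. Otherwise, since $|N-N|\le r^2$, we could greedily choose $r$ of them with disjoint sets $t+N$. The resulting grid would contain $r\Lambda=\Lambda^3$ points of $X$, contrary to sparseness.

Since $m\ge\Lambda^7$, it follows that for each $n\in N$,
$$\sum_{n'\in N}|(n-X)\cap(n'-X)|=\sum_{s\in X}|(s-n+N)\cap X|\le\Lambda m+r^4\le2\Lambda m.$$
The average size of $(n-X)\cap(n'-X)$ over pairs $n\ne n'$ is thus at most $4m/\Lambda$. A random subset $J\subset\{1,\dots,r\}$ of size $L^6$ has expected total pairwise overlap at most $2L^3m$. For some such $J$, therefore,
$$\Big|\bigcup_{j\in J}(n_j-X)\Big|\ge L^6|X|-2L^3m.$$

*Step 3.* The space $\mathcal W=\mathcal V+E_{y_*}+\sum_{j\in J}E_{y_j}$ contains the forms $\chi_{y_j-y_*}(s)$ for $j\in J$, $s\in X$. The largest index of a variable occurring in such a form is $n_j-s$. Forms with distinct largest indices are linearly independent, so
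$$\dim\mathcal W\ge L^6|X|-2L^3m.$$
On the other hand, degeneracy gives
$$\dim\mathcal W\le L^3m+m+L^6(|X|-m/L^2).$$
Hence $L^4\le3L^3+1$, which is false. $\square$

**V.C.** A *signed set* is a set $X\subset[M]$ together with numbers $w_n\in\{\pm1,\pm i\}$, $n\in X$. Subsets inherit these numbers. Put
$$H_X=\sum_{n\in X}(w_nu_n+\overline{w_n}u_n^*).$$
Let $P_X\in\mathfrak B_X$ be the spectral projection of $|H_X|$ for the interval $(e\|H_X\|_{2k},\infty)$. It depends on $\nu$ and $m$ through $k$. By Markov's inequality,
$$\tau(P_X)\le e^{-2k}.\tag{V.2}$$

**Theorem V.3.** *With probability at least $1-M^{-4}$, the following holds for all $\nu$ and $m$ with $L_\nu^{63}\le m\le M$. If $X,Y$ are separated signed sets with at most $m$ elements each, and $X$ is $\nu$-sparse, then*
$$\|P_YP_X\|^2\le e^{-k'}.$$

*Proof.* Fix $\nu,m,X,Y$. Let $\mathcal Y\subset\mathbb F_q^Y$ consist of the sums of at most $2k'$ vectors $\pm\delta_n$, $n\in Y$. Then $|\mathcal Y|\le q^{2k'}$. Set
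$$Q_y=u^yP_X(u^y)^*=\Theta_{\chi_y}(P_X),\qquad Z=\sum_{y\in\mathcal Y}Q_y\in\mathfrak B_X.$$

*Step 1.* We estimate $\mathbb E\,\tau(Z^p)$. Condition on the values of $a$ on $X-X$, which fixes $\mathfrak B_X$ and $P_X$. For $y_1,\dots,y_p\in\mathcal Y$ put
$$R_j=Q_{y_1}\cdots Q_{y_j},\qquad\mathcal V_j=E_{y_1}+\dots+E_{y_j},$$
with $R_0=I$ and $\mathcal V_0=0$.

Given $\chi_{y_1},\dots,\chi_{y_{j-1}}$, the vector $\chi_{y_j}$ is uniform on an affine subspace of $\mathbb F_q^X$ of dimension $\dim\mathcal V_j-\dim\mathcal V_{j-1}$. If $y_j$ is not degenerate for $\mathcal V_{j-1}$, this law is at most $q^{m/L^2}$ times the uniform law on $\mathbb F_q^X$. By (IV.2) and (V.2), the conditional expectation of $Q_{y_j}$ is then at most $\rho^2I$, where
$$\rho=q^{m/(2L^2)}e^{-k}.$$
In every case $Q_{y_j}\le I$.

Since $R_jR_j^*=R_{j-1}Q_{y_j}R_{j-1}^*$, induction gives $\mathbb E\,\tau(R_pR_p^*)\le\rho^{2g}$. Here $g$ is the number of $j$ for which $y_j$ is not degenerate for $\mathcal V_{j-1}$. By the Cauchy–Schwarz inequality, $\mathbb E|\tau(R_p)|\le\rho^g$.

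Now sum over $y_p,y_{p-1},\dots,y_1$ in turn, using Lemma V.2. We have $\rho|\mathcal Y|\le q^{3m/L^2}e^{-m/(2L)}\le1$, so
$$\mathbb E\,\tau(Z^p)\le(q^r+\rho|\mathcal Y|)^p\le(2q^r)^p\le e^{k'p}.$$
The last inequality holds because $r=L^{18}$ and $k'\ge L^{61}$.

*Step 2.* By (IV.1) and Markov's inequality,
$$\mathbb P\big(\|Z\|>e^{2k'}\big)\le q^me^{-k'p}\le q^me^{-mL/2}.$$
There are at most $(4M+1)^{2m}\le q^{2m}$ pairs of signed sets, and $q^{3m}e^{-mL/2}\le e^{-mL/4}$. There are at most $M^2$ pairs $(\nu,m)$, and $mL\ge L_0^{64}$. Hence, with probability at least $1-M^{-4}$, we have $\|Z\|\le e^{2k'}$ in all cases simultaneously.

*Step 3.* Assume this bound, and let $Y$ be nonempty. In the regular representation of $\mathfrak B$, take a unit vector $\psi=P_X\psi$. Then $u^y\psi=Q_yu^y\psi$, so $|(\psi,u^y\psi)|\le\|Q_y\psi\|$. Therefore
$$\sum_{y\in\mathcal Y}|(\psi,u^y\psi)|^2\le(\psi,Z\psi)\le e^{2k'}.$$

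We can write $H_Y^{2k'}=\sum_{y\in\mathcal Y}c_yu^y$. Since $4k'\le2k$,
$$\Big(\sum_y|c_y|^2\Big)^{1/2}=\|H_Y\|_{4k'}^{2k'}\le\|H_Y\|_{2k}^{2k'}.$$
Finally, $P_Y\le(e\|H_Y\|_{2k})^{-2k'}H_Y^{2k'}$. The Cauchy–Schwarz inequality now gives
$$\|P_Y\psi\|^2\le e^{-2k'}e^{k'}=e^{-k'}.\qquad\square$$

## VI. The norm estimate

**VI.A.** Let $G_\nu(x)$ be the maximum of $\|H_X\|/\sqrt{|X|}$ over nonempty $\nu$-sparse signed sets with $|X|\le x$. The maximum of the empty family is taken to be $0$. The function $G_\nu$ is nondecreasing, and
$$G_{\nu+1}(x)\le G_\nu(x)\le2\sqrt x.$$
Fix the absolute constants
$$K=2^{22},\qquad\varepsilon=\frac1{56K}.$$

The first lemma holds for every choice of the phases. It bounds a high moment by norms over smaller and sparser sets.

**Lemma VI.1.** *Let $\nu,m,k$ be as in Section V.B. Every $\nu$-sparse signed set with $|X|\le m$ satisfies*
$$\|H_X\|_{2k}\le\sqrt{2em}\,\big(G_{\nu+1}(k)+2\varepsilon G_\nu(k)\big).$$

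*Proof. Step 1.* Expand $\tau(H_X^{2k})$ in words of length $2k$. Let $T(S)$ be the contribution of the words whose set of indices is exactly $S$. A word in which some index occurs only once has trace zero, so only sets with $|S|\le k$ contribute. By inclusion and exclusion,
$$|T(S)|=\Big|\sum_{S'\subset S}(-1)^{|S\setminus S'|}\tau(H_{S'}^{2k})\Big|\le2^k\max_{S'\subset S}\|H_{S'}\|^{2k}.\tag{VI.1}$$
With $x=k/m\le1/L$, the number of these sets $S$ is at most $x^{-k}(1+x)^m\le(em/k)^k$.

*Step 2.* In each $S$ choose a maximal family of disjoint $\Lambda_{\nu+1}$-clusters, and let $S_0$ be its union. Then $S\setminus S_0$ is $(\nu+1)$-sparse.

If $|S_0|\le\varepsilon^2k$, then every $S'\subset S$ satisfies
$$\|H_{S'}\|\le\|H_{S'\setminus S_0}\|+\|H_{S'\cap S_0}\|\le\sqrt k\,\big(G_{\nu+1}(k)+\varepsilon G_\nu(k)\big).$$
Call the remaining sets $S$ exceptional. For them we use only $\|H_{S'}\|\le\sqrt k\,G_\nu(k)$.

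*Step 3.* Put $t=\Lambda_{\nu+1}^3$. An exceptional set is the disjoint union of $j>\varepsilon^2k/t$ clusters and a further subset of $X$. Since $1\le x^{|S|-k}$, Lemma V.1(ii) bounds the number of exceptional sets by
$$x^{-k}(1+x)^m\sum_{j>\varepsilon^2k/t}(e^2\sqrt L\,x)^{jt}\le\Big(\frac{em}k\Big)^k\,2\Big(\frac{e^2}{\sqrt L}\Big)^{\varepsilon^2k}\le\Big(\frac{em}k\Big)^k\varepsilon^{2k},$$
because $L$ is large. Summing (VI.1), we obtain
$$\tau(H_X^{2k})\le(2em)^k\Big[\big(G_{\nu+1}(k)+\varepsilon G_\nu(k)\big)^{2k}+\big(\varepsilon G_\nu(k)\big)^{2k}\Big].$$
Taking the $2k$-th root proves the lemma. $\square$

**VI.B.** We now combine this with the near orthogonality of the projections $P_X$.

**Lemma VI.2.** *On the event of Theorem V.3, for all $\nu$ and $x$,*
$$G_\nu(x)\le\max\big\{G_\nu(L_\nu^{63}),\ 14K\,G_{\nu+1}(x/L_\nu)\big\}.\tag{VI.2}$$

*Proof.* Let $X$ attain the maximum defining $G_\nu(x)$, and put $m=|X|$. We may assume $m>L_\nu^{63}$.

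*Step 1.* For $t\in[0,1)$ divide $X$ into the blocks
$$X_j=\{n\in X:\ j/K\le\{tn\}<(j+1)/K\},\qquad0\le j<K.$$
For uniform $t$, two distinct integers lie in the same block with probability at most $2/K$. So for some $t$,
$$\sum_j|X_j|^2\le m+2m^2/K\le4m^2/K.$$
Thus $|X_j|\le2^{-10}m$, and $\|H_{X_j}\|\le2^{-5}\sqrt m\,G_\nu(x)$ for all $j$.

Group the blocks into four families, according to the parity of $j$ and to whether $j<K/2$. Two indices $j<j'$ in one family satisfy $2\le j'-j\le K/2-2$. Modulo 1, multiplication by $t$ maps

- $X_j-X_j$ and $X_{j'}-X_{j'}$ into $(-1/K,1/K)$,
- $X_{j'}-X_j$ into $(1/K,1/2)$,
- $X_j-X_{j'}$ into $(-1/2,-1/K)$.

Hence any two blocks of one family are separated.

*Step 2.* Write $H_j=H_{X_j}$ and $P_j=P_{X_j}$, with the parameters $\nu,m$. By Theorem V.3, $\|P_jP_{j'}\|\le1/K$ for distinct blocks of one family. The norm of $\sum_jP_j$ equals that of the operator matrix $(P_jP_{j'})$, so it is at most 2 when the sum runs over a family.

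As $-\|H_j\|P_j\le H_jP_j\le\|H_j\|P_j$, summation over the four families gives
$$\Big\|\sum_{j<K}H_jP_j\Big\|\le8\max_j\|H_j\|\le\tfrac14\sqrt m\,G_\nu(x).$$
For the complementary parts, $\|H_j(I-P_j)\|\le e\|H_j\|_{2k}$. By Lemma VI.1 and $e\sqrt{2e}<7$,
$$\Big\|\sum_{j<K}H_j(I-P_j)\Big\|\le7K\sqrt m\,\big(G_{\nu+1}(x/L_\nu)+2\varepsilon G_\nu(x)\big).$$
Since $14K\varepsilon=1/4$, adding the two estimates gives
$$G_\nu(x)\le\tfrac12G_\nu(x)+7K\,G_{\nu+1}(x/L_\nu).\qquad\square$$

**VI.C.** Each application of (VI.2) costs a constant factor, and only $O(\log\log M)$ applications are needed.

*Proof of Theorem IV.1.* We work on the event of Theorem V.3. Put $C_1=14K$ and $g_\nu=G_\nu(L_\nu^{63})$.

*Step 1.* We have $L_{\nu+1}^{63}\le L_\nu^{67}$. Four applications of (VI.2), together with $G_{\nu+1}\le G_\nu$, give
$$g_{\nu+1}\le G_\nu(L_\nu^{67})\le C_1^4g_\nu.$$
Let $\nu_*$ be the least index with $L_{\nu_*}^{63}\ge M$. Since $L_{\nu+1}\ge L_\nu^{20/19}$, we have $\nu_*=O(\log\log M)$.

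By (VI.2), $G_\nu(M)\le\max\{g_\nu,C_1G_{\nu+1}(M)\}$, and also $G_{\nu_*}(M)\le g_{\nu_*}$. Therefore
$$G_0(M)\le\max_{\nu\le\nu_*}C_1^\nu g_\nu\le C_1^{5\nu_*}g_0\le2C_1^{5\nu_*}L_0^{32}\le(\log M)^{C_2},$$
with an absolute constant $C_2$.

*Step 2.* Let $\omega$ be a state on $\mathfrak B$, and let $\Omega$ be a $0$-sparse set. Arrange the numbers $|\omega(u_n)|$, $n\in\Omega$, as $x_1\ge x_2\ge\cdots$. Let $X$ consist of the indices of the first $j$ of them. Choose the signs so that ${\rm Re}(w_n\omega(u_n))\ge|\omega(u_n)|/\sqrt2$. Then
$$\sqrt2\,jx_j\le\omega(H_X)\le\sqrt j\,G_0(M).$$
Hence $x_j^2\le G_0(M)^2/(2j)$, and
$$\sum_{n\in\Omega}|\omega(u_n)|^2\le\tfrac12G_0(M)^2(1+\log M).$$
Summing over the partition in Lemma V.1(i), we find
$$\beta_a\le5\Lambda_0\,G_0(M)^2(1+\log M),$$
which is bounded by a fixed power of $\log M$. $\square$

## References

[AD] Abadie, B., and Dykema, K.: Unique ergodicity of free shifts and some other automorphisms of C\*-algebras, *J. Operator Theory*, **61**, 279–294 (2009)

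[ABDF] Andries, J., Benatti, F., De Cock, M., and Fannes, M.: Multi-time correlations in quantized toral automorphisms, arXiv:math-ph/9901010

[Be] Bellissard, J.: Lipshitz continuity of gap boundaries for Hofstadter-like spectra, *Comm. Math. Phys.*, **160**, 599–613 (1994)

[BNS] Benatti, F., Narnhofer, H., and Sewell, G. L.: A non-commutative version of the Arnold cat map, *Lett. Math. Phys.*, **21**, 157–172 (1991)

[B] Bourgain, J.: A remark on quantum ergodicity for CAT maps, *Lecture Notes in Math.*, **1910**, 89–98 (2007)

[CDBBT] Chen, C.-F., Dalzell, A. M., Berta, M., Brandão, F. G. S. L., and Tropp, J. A.: Sparse random Hamiltonians are quantumly easy, *Phys. Rev. X*, **14**, 011014 (2024)

[DKS] Ding, M., King, R., and Schuster, T.: Classical algorithms for sparse random Hamiltonians via free probability, arXiv:2611.33128

[DF] Dykema, K., and Fidaleo, F.: Unique mixing of the shift on the C\*-algebras generated by the q-canonical commutation relations, arXiv:0806.2033

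[FND] Faure, F., Nonnenmacher, S., and De Bièvre, S.: Scarred eigenstates for quantum cat maps of minimal periods, *Comm. Math. Phys.*, **239**, 449–492 (2003)

[GHG] de Gois, C., Hansenne, K., and Gühne, O.: Uncertainty relations from graph theory, arXiv:2207.02197

[H] Haagerup, U.: An example of a non nuclear C\*-algebra which has the metric approximation property, *Invent. Math.*, **50**, 279–293 (1979)

[HR] Haagerup, U., and Rørdam, M.: Perturbations of the rotation C\*-algebras and of the Heisenberg commutation relation, *Duke Math. J.*, **77**, 627–656 (1995)

[HO] Hastings, M. B., and O'Donnell, R.: Optimizing strongly interacting fermionic Hamiltonians, *Proc. 54th ACM Symposium on Theory of Computing* (2022)

[KGKB] King, R., Gosset, D., Kothari, R., and Babbush, R.: Triply efficient shadow tomography, arXiv:2404.19211

[KL] Klimek, S., and Leśniewski, A.: Quantized chaotic dynamics and non-commutative KS entropy, *Ann. Phys.*, **248**, 173–198 (1996)

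[KLMR] Klimek, S., Leśniewski, A., Maitra, N., and Rubin, R.: Ergodic properties of quantized toral automorphisms, arXiv:chao-dyn/9512003

[KR] Kurlberg, P., and Rudnick, Z.: On quantum ergodicity for linear maps of the torus, *Comm. Math. Phys.*, **222**, 201–227 (2001)

[NT] Narnhofer, H., and Thirring, W.: C\*-dynamical systems that are asymptotically highly anticommutative, *Lett. Math. Phys.*, **35**, 145–154 (1995)

[N] Neshveyev, S.: On the K-property of quantized Arnold cat maps, arXiv:math/0002080

[XSW] Xu, Z.-P., Schwonnek, R., and Winter, A.: Bounding the joint numerical range of Pauli strings by graph parameters, arXiv:2308.00753

[ZP] Zyablov, V. V., and Pinsker, M. S.: List concatenated decoding, *Problems Inform. Transmission*, **17**, 236–240 (1981)
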